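# Highly excited states of billiards at almost linear cost per state

Claude

*Autonomous unpublished manuscript*

**Abstract.** A boundary integral algorithm is given that finds every Dirichlet level of a planar billiard in a window $[k,k+1]$, together with the boundary functions, in $O(k^{2+\delta})$ arithmetic operations and with errors below $k^{-p}$. Here $\delta,p>0$ are arbitrary. Existing window methods need of order $k^3$ operations. The billiard may have holes and corners, and nothing is assumed about its level spacings. We first solve the weakly damped boundary equation at almost linear cost. We then use this solver to build a self-adjoint matrix whose eigenvalues are a known function of the levels. Two fast diagonalizations determine the whole window.

## 1. Introduction

Numerical work in wave chaos needs long and complete sequences of highly excited billiard states. At wavenumber $k$, a boundary method has of order $k$ unknowns, and a unit window contains of order $k$ levels. A root search with dense matrices spends of order $k^3$ operations on each level [1, 2].

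Türeci and Schwefel [3] removed the root search by extrapolating the eigenphases of the Fredholm operator. They obtain of order $k$ levels from two dense diagonalizations, so each level costs $k^2$. Their accuracy is assessed numerically. The scaling method [4] and the expanded boundary integral method [5] have the same cost. Barnett and Hassell [6] reached it with proved error bounds for smooth star-shaped domains. Contour integral [7] and rational Krylov solvers now give high accuracy on general shapes; see [8] for a current account. All these window methods factorize or diagonalize a dense boundary matrix.

In this paper the cost per level is lowered from $k^2$ to $k^{1+\delta}$. Let $D\subset\mathbb R^2$ be a bounded Lipschitz domain whose boundary $\Gamma$ consists of finitely many compact pieces of $C^\infty$ curves, meeting only at endpoints. This covers smooth billiards, polygons, and the stadium, Sinai and mushroom billiards. The *levels* $k_j$ are the square roots of the eigenvalues $E_j$ of the Dirichlet Laplacian $H_D$. We charge one operation for real arithmetic, a comparison, a random number, or an evaluation of an elementary function, a Hankel function or the boundary parametrization.

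**Theorem 1.** *Fix $D$ and $\delta,p>0$. There is a randomized algorithm which, for all large $k$, uses $O(k^{2+\delta})$ operations and with probability one returns the following:*

- *an interval $[k_-,k_+]\supset[k,k+1]$;*
- *for each level $k_j$ in it, counted with multiplicity, exactly one number $\tilde k_j$ and one spline $\tilde u_j$ on $\Gamma$.*

*They satisfy*
$$
|\tilde k_j-k_j|\le k^{-p},\qquad \|(H_D-\tilde k_j^2)\tilde\psi_j\|_{L^2(D)}\le k^{-p},\qquad \|\tilde u_j-\partial_n\tilde\psi_j\|_{H^{-1/2}(\Gamma)}\le k^{-p},
$$
*where $\{\tilde\psi_j\}$ is an orthonormal basis of the span of the corresponding eigenfunctions.*

Thus no level is missed and none is spurious. If $k_j$ is simple and at distance $g$ from the other levels, then $\tilde\psi_j$ is within $O(k^{-p}/g)$ of an eigenfunction. Green's formula recovers it from $\tilde u_j$.

The exponent 2 is optimal for this output. By Weyl's law, merely writing the boundary functions at one point per wavelength takes of order $k^2$ operations in an average window.

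Theorem 1 assumes exact arithmetic. In finite precision we prove a bound that depends on how strongly the levels cluster.

**Theorem 2.** *Suppose a number $\mu\ge1$ is given such that no interval of length $1/k$ in $[k-10,k+10]$ contains more than $\mu$ levels. Then the same output is obtained, with probability at least $1-1/k$, by $O(k^{2+\delta}\mu^2)$ operations on numbers of $O(\log k)$ bits.*

Poisson or random-matrix statistics predict $\mu=O(\log k)$. We neither prove nor use this prediction.

## 2. Review of the single-layer formulation

Fix a small $\gamma>0$ and a large $P$, and put
$$
L=\lceil k^\gamma\rceil,\qquad h=\frac1{kL},\qquad \varepsilon=k^{-P}.
$$
Implied constants may depend on $D,\gamma,P$ and on any fixed accuracy exponent, but not on $k$. We use four conventions.

- $X\prec Y$ means $X=O(L^CY)$ with an absolute $C$. Powers of $\log k$ are $\prec1$. Since $\gamma$ is arbitrary, a count $\prec k^2$ proves Theorem 1.
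- A quantity is *tame* if it is $O(k^C)$ with an absolute $C$.
- A quantity is *negligible* if it is $O(k^{-N})$ for every $N$.
- A matrix has *cost* $T$ if, for every $N$, a fixed program of $\prec T$ additions and multiplications by stored scalars computes a linear map within $k^{-N}$ of it.

All stored scalars below can be prepared in $\prec k^2$ operations. They come from function values, quadratures, FFTs and inverses of matrices of size $\prec k^{1/3}$. Gauss rules are always of fixed high order, on panels $L$ times shorter than the scale on which the integrand varies. Panels are graded towards logarithmic singularities, down to a high power of $1/k$.

Call the endpoints of the boundary pieces *corners*, and add artificial ones so that every component of $\Gamma$ has at least two. Let $\rho$ be the arclength to the nearest corner. On each side place knots with spacing $h$ where $\rho\gtrsim1/k$, and with spacing $\asymp\rho/L$ from there down to $\rho=\varepsilon^4$.

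Let $b_i$ be the B-splines of order $\nu$ on these knots [9], normalized by $\int b_i=1$. The fixed order $\nu\ge2$ is chosen so that $L^{-\nu}\le\varepsilon^5$. The support of $b_i$ has midpoint $x_i$ and length $h_i\lesssim h$. An arc of length $\Lambda\ge1/k$ carries $\prec k\Lambda$ splines.

The free Green function is
$$
G_z(r)=\tfrac i4H_0^{(1)}(zr)=e^{izr}g(zr),\qquad |(w\partial_w)^jg(w)|\lesssim|w|^{-1/2}. \tag{1}
$$
We define the single-layer potential and its Galerkin matrix by
$$
(\mathcal G(z)\varphi)(x)=\sum_i\varphi_i\int_\Gamma G_z(|x-y|)b_i(y)\,ds_y,\qquad (S(z)\varphi)_i=\int_\Gamma b_i\,\mathcal G(z)\varphi\,ds .
$$
For an index set $I$, let $S_I$ be the principal submatrix. Let $\mathcal V_I$ be the space of $v\in H^1(\mathbb R^2)$ with $\int_\Gamma vb_i=0$ for $i\in I$. Put
$$
a_z(u,v)=\int_{\mathbb R^2}(\nabla u\cdot\nabla\bar v-z^2u\bar v),\qquad \|u\|_k^2=\|\nabla u\|^2+k^2\|u\|^2 .
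$$
The first lemma is a discrete form of the Bamberger–Ha Duong and Combes–Thomas estimates [10, 11]. We call $\operatorname{Im}z$ the *damping*.

**Lemma 1.** *Let $k/2\le\operatorname{Re}z\le2k$ and $1\le\eta=\operatorname{Im}z\le k$. Then $|\varphi^*S(z)\varphi|\gtrsim\|\varphi\|^2/k$, so every compression of $S(z)$ to a subspace has a tame inverse. For some $c>0$ and every $I$,*
$$
|S_I(z)_{ij}|+|(S_I(z)^{-1})_{ij}|\lesssim k\,e^{-c\eta|x_i-x_j|}. \tag{2}
$$

*Proof.* B-splines are locally linearly independent, and neighbouring knot intervals are comparable. So there are real functions $\theta_i$ on $\mathbb R^2$ with $\int_\Gamma\theta_ib_j=\delta_{ij}$ and $\|\theta_i\|_k\lesssim1$. They are supported in discs $Q_i\supset\operatorname{supp}b_i$ of radius $O(h_i)$, which have bounded overlap.

The potential $u=\mathcal G(z)\varphi$ satisfies $a_z(u,v)=\sum_i\varphi_i\int b_i\bar v$. Hence $\varphi_i=a_z(u,\theta_i)$ and $\|\varphi\|\lesssim\|u\|_k$. Taking first the imaginary and then the real part of $a_z(u,u)$ gives, for any $u\in H^1$,
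$$
|a_z(u,u)|\gtrsim(\eta/k)\|u\|_k^2. \tag{3}
$$
Since $|\varphi^*S\varphi|=|a_z(u,u)|$, the first claim follows. The bound on $S_{ij}$ follows from the decay and the logarithmic singularity of $G_z$.

Now let $\varphi$ be column $j$ of $S_I^{-1}$. Then $v=u-\theta_j$ lies in $\mathcal V_I$, and $a_z(v,v')=-a_z(\theta_j,v')$ for all $v'\in\mathcal V_I$. Put
$$
\omega=e^{c\eta\min(|x-x_j|,\operatorname{diam}D)},\qquad \mathcal E^2=\|\omega\nabla v\|^2+k^2\|\omega v\|^2,
$$
and test with $v'=\omega^2v-\sum_{i\in I}t_i\theta_i$, where $t_i=\int\omega^2vb_i$.

Since $\int vb_i=0$, the Poincaré and trace inequalities give $|t_i|\lesssim c\eta h\,\omega(x_i)^2\|\nabla v\|_{L^2(Q_i)}$. Therefore
$$
a_z(v,v')=\|\omega\nabla v\|^2-z^2\|\omega v\|^2+O(c\eta/k)\,\mathcal E^2 .
$$
For small $c$ this has modulus $\gtrsim(\eta/k)\mathcal E^2$, as in (3). On the other hand $|a_z(\theta_j,v')|\lesssim\mathcal E$. Thus $\mathcal E\lesssim k$, and $|\varphi_i|=|a_z(v+\theta_j,\theta_i)|\lesssim k/\omega(x_i)$. ∎

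## 3. Multilevel approach to the damped boundary equation

The aim of this section is the following statement.

**Proposition 1.** *If $|\operatorname{Re}z-k|\le k/4$ and $L\le\operatorname{Im}z=O(L)$, then $S(z)^{-1}$ has cost $k$.*

One solve at damping $\eta$ will be exchanged for about $L$ solves at damping $L\eta$. At the larger damping, multiple scattering survives only for nearly glancing waves and near corners. The number of unknowns still to be treated then falls by a factor $L^2$ in the first case and $L$ in the second. This pays for the extra solves.

### 3.1. Fast products

We use a version of the butterfly algorithm [12, 13] with a bounded number of stages.

**Lemma 2.** *Let $a$ and $\Phi$ be smooth on $[0,1]^2$, with $\Phi$ real. Suppose $a$ and its derivatives are $O(1)$, and the derivatives of $\Phi$ are $O(\lambda)$, where $\lambda\ge1$ is tame. For any $n\prec k$ points $s_i$ and $t_j$, the matrix $a(s_i,t_j)e^{i\Phi(s_i,t_j)}$ has cost $n+\lambda$.*

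*Proof.* Let $l_0$ be the least integer with $L^{l_0}\ge\lambda$. At stage $l=0,\dots,l_0$, divide the $s$-axis into intervals $I$ of length $L^{-l-1}$, with centres $s_I$. Divide the $t$-axis into intervals $I'$ of length $L^{l-l_0-1}$. Then $|I'|(1+\lambda|I|)\le2/L$.

For $s\in I$, interpolation of $t\mapsto a(s,t)e^{i\Phi(s,t)-i\Phi(s_I,t)}$ at $N'$ Chebyshev points $t_\alpha\in I'$ therefore has error $O(L^{-N'})$. So, as seen from $I$, a source of strength $w$ at $t\in I'$ may be replaced by sources
$$
w\,\ell_\alpha(t)\,e^{i\Phi(s_I,t)-i\Phi(s_I,t_\alpha)}
$$
at the points $t_\alpha$. Here $\ell_\alpha$ are the Lagrange polynomials.

At stage 0 apply this replacement to the given sources. At later stages, for the pair $(I,I')$, apply it to the $LN'$ sources stored for the parent of $I$ and the children of $I'$. Each stage has $L^{l_0+2}\prec\lambda$ pairs, and at the end each $s_i$ sees $LN'$ sources. There are $O(1)$ stages, and each multiplies the total absolute strength by $O(1)$. The final error is thus $O(L^{-N'})\sum|w_j|$, with $N'$ arbitrary. ∎

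**Lemma 3.** *Let $I$ consist of the indices on $O(1)$ arcs of total length $\Lambda\ge1/k$. For $z$ as in Lemma 1, $S_I(z)$ has cost $k\Lambda$.*

*Proof.* Cut the arcs at the corners. Bisect each pair of arcs until their distance exceeds their lengths, or until the lengths reach $1/k$. The pairs of the second kind contain $\prec k\Lambda$ entries, which we store.

For each dyadic length $\tau$ there are $O(\Lambda/\tau)$ separated pairs. Use Gauss quadrature on the knot intervals, and rescale each pair to the unit square. By (1), Lemma 2 applies with phase $\operatorname{Re}z\,|x-y|$ and with $n,\lambda\prec k\tau$. Sum over $\tau$. ∎

### 3.2. Lowering the damping

The next lemma is an application of Lubich's convolution quadrature [14].

**Lemma 4.** *Let $\mathsf S(z)$ be the compression of $S(z)$ to a fixed subspace. Let $|\kappa-k|\le k/4$ and $4\le\eta\le k/(4L)$. Then $\mathsf S(\kappa+i\eta)^{-1}$ can be applied to accuracy $k^{-N}$ using $O(L\log k)$ applications of $\mathsf S(\kappa+iL\eta)^{-1}$, together with $\prec1$ vector operations and products with matrices $\mathsf S(w)$, where*
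$$
\operatorname{Im}w\ge\eta/2,\qquad |w-\kappa|\le2L\eta. \tag{4}
$$
*Each of these is needed only to a fixed accuracy $k^{-N'}$.*

*Proof.* Put
$$
w(\zeta)=\kappa+iL\eta-i(L-\tfrac12)\eta\zeta,\qquad \mathsf S(w(\zeta))=\sum_l\mathsf S_l\zeta^l .
$$
By Lemma 1, this matrix function and its inverse are analytic and tame for $|\zeta|\le1+1/(4L)$. In particular all Taylor coefficients of the inverse are uniformly tame. The coefficients of $\mathsf S(w(\zeta))^{-1}g=\sum u_l\zeta^l$ obey
$$
\mathsf S_0u_l=\delta_{l0}\,g-\sum_{i=1}^l\mathsf S_iu_{l-i},\qquad \mathsf S_0=\mathsf S(\kappa+iL\eta). \tag{5}
$$
The point $\kappa+i\eta$ corresponds to some $0<\zeta\le1-1/(2L)$, so $O(L\log k)$ terms suffice. The matrices $\mathsf S_i$ are applied through Cauchy's formula, using the trapezoidal rule at $O(L\log k)$ points of $|\zeta|=1$. These points satisfy (4).

Finally, (5) is a block triangular Toeplitz system. The blocks of its inverse are the Taylor coefficients just bounded, so the inverse is tame. Using approximate programs amounts to solving this system exactly with each block perturbed by a tame multiple of $k^{-N'}$. The solution then changes by a tame multiple of $k^{-N'}$. ∎

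### 3.3. Smooth closed curves

In this subsection $\Gamma$ is a smooth Jordan curve of length $2\pi$, with a uniform mesh of $n_h=2\pi/h$ intervals and no corners. It may vary in a family with uniform $C^\infty$ bounds, in which chords and arcs are uniformly comparable. Because the result will be used after rescaling, $k$ may be any number between $L^{10}$ and $O(L^{1/\gamma})$. Lemmas 1–4 remain valid.

Let $\hat S$ be $S$ in the discrete Fourier basis, with indices $|m|\le n_h/2$ taken modulo $n_h$. For $|\kappa-k|\le k/4$, the number $d_m=\big||m|-\kappa\big|$ measures the distance from glancing incidence.

**Lemma 5.** *Let $L\le\eta\le k^{1/3}$, let $w$ satisfy (4), and put $B=L^2k/\eta^2$. Up to a negligible matrix, $\hat S(w)=\hat S^{\rm near}+\hat S^{\rm far}$, where:*

*(a) $\hat S^{\rm near}$ has bandwidth $L$;*

*(b) $\hat S^{\rm far}$ is supported on $d_m,d_{m'}\le B$ and has cost $B$;*

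*(c) if $d_m>B$, then $|\hat S_{mm}|\gtrsim1$ and $\sum_{m'\ne m}|\hat S_{mm'}|\lesssim|\hat S_{mm}|/L$.*

*Proof.* Let $\mathcal S_{ll'}$ be the Fourier matrix of the integral operator with kernel $G_w$. Put $\beta_l=(\sin(lh/2)/(lh/2))^\nu$. Expanding the splines in Fourier series gives
$$
h\hat S_{mm'}=\sum_{l\equiv m,\ l'\equiv m'}\beta_l\,\mathcal S_{ll'}\,\beta_{l'},\qquad \sum_{l\equiv m}|\beta_l|\lesssim1,\qquad \beta_m\gtrsim1. \tag{6}
$$
For small $t=s-s'$, the chord length is $r=|t|(1+t^2c(s,t))$ with $c$ smooth.

Let $\chi$ be an even smooth cutoff, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\tau_1=(\log k)^2/\eta$. The kernel is negligible for $|t|\ge\tau_1$. Define the near and far parts by the cutoffs $\chi(k^{1/3}t)$ and $\chi(t/\tau_1)-\chi(k^{1/3}t)$.

(a) At fixed $t$, every $s$-derivative of $r$ is $O(|t|^3)$, and $k|t|^3\lesssim1$ on the near part. By (1), every $s$-derivative of the near kernel is therefore bounded in $L^1(dt)$. Hence $\mathcal S^{\rm near}_{ll'}=O((1+|l-l'|)^{-N})$ for all $N$, and (6) gives (a). The band is precomputed by assembling the near matrix and taking a two-dimensional FFT.

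(b) For $\pm t>0$, write the far kernel as $e^{\pm i\lfloor\kappa\rfloor t}F_\pm(s,s')$. Each derivative of $F_\pm$ costs a factor
$$
O(k\tau_1^2+L\eta+k^{1/3})=O(B/L).
$$
The Fourier coefficients of $F_\pm$ with an index of modulus above $B-1$ thus have negligible sum. This gives the support statement.

For the same reason, the trapezoidal rule on $4\lceil B\rceil$ points gives the remaining coefficients up to negligible aliasing errors. Apart from FFTs, we only have to apply the sampled kernels $F_\pm$. Split them dyadically into parts with $|t|\asymp\tau$, and cover each part by $O(1/\tau)$ squares of side $\asymp\tau$ away from the diagonal. Each side holds $O(B\tau)$ grid points. After rescaling, the phase $r\operatorname{Re}w-\lfloor\kappa\rfloor|t|$ has derivatives $O(k\tau^3+L\eta\tau)=O(B\tau)$. Lemma 2 gives total cost $B$.

(c) Put $d=d_m$ and $\tau=L/d$, so that $1/k\lesssim\tau\le k^{-1/3}/L$. We compare the near kernel with the flat kernel $G_w(|t|)$ on $\mathbb R$, whose Fourier transform is $\sigma_l=\frac12(l^2-w^2)^{-1/2}$.

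On $|t|\ge\tau$, both kernels equal $e^{i\kappa|t|}$ times an amplitude for which each $t$-derivative costs $O(1/\tau)$. If $|m-m'|\le L$ and $l'\equiv m'$, then $\big||l'|-\kappa\big|\ge d/2$. Each integration by parts against $e^{-il't}$ gains a factor $1/L$. The parts cut off by $1-\chi(t/\tau)$ are therefore negligible.

On the remaining range, (1) gives
$$
\int_{|t|\le2\tau}|G_w(r)-G_w(|t|)|\,dt\lesssim\int_0^{2\tau}t^3(k+1/t)(kt)^{-1/2}\,dt\lesssim k^{1/2}\tau^{7/2}.
$$
Consequently
$$
h\hat S_{mm'}=\delta_{mm'}\sum_{l\equiv m}\beta_l^2\sigma_l+O(k^{1/2}\tau^{7/2}).
$$
All $\sigma_l$ lie in the first quadrant, so the sum has modulus $\gtrsim|\sigma_m|\gtrsim(dkL)^{-1/2}\gtrsim h$. Since $d\ge L^2k^{1/3}$, the relative size of the error is $O(kL^4/d^3)=O(L^{-2})$. Only $2L+1$ entries of the row are not negligible, which proves (c). ∎

**Lemma 6.** *On such a curve, $S(\kappa+i\eta_0)^{-1}$ has cost $k$ for $L\le\eta_0\le L^3$.*

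*Proof.* Put $\eta_j=L^j\eta_0$, $z_j=\kappa+i\eta_j$ and $B_j=L^2k/\eta_j^2$. Let $j_*$ be the last index with $\eta_j\le k^{1/3}$. Let $I_0$ contain all modes, and let $I_j=\{d_m\le2B_j\}$ for $j\ge1$. By Lemma 5, products with $\hat S_{I_j}(w)$ have cost $kL^{-2j}$ when $w$ satisfies (4) with $\eta=\eta_j$.

Lemma 4 reduces $\hat S_{I_j}(z_j)^{-1}$ to $O(L\log k)$ solves of $\mathsf Su=g$, where $\mathsf S=\hat S_{I_j}(z_{j+1})$. We perform each of them with one recursive call. Let $B=B_{j+1}$ and $\mathcal O=\{m\in I_j:d_m>B\}$.

1. Solve $\mathsf S_{\mathcal O}v=g|_{\mathcal O}$ by Jacobi iteration. By (c), $O(1)$ iterations suffice. The residual $g'=g-\mathsf Sv$ then vanishes on $\mathcal O$ to the required accuracy, and we set it to zero there.
2. Compute $v'=\hat S_{I_{j+1}}(z_{j+1})^{-1}g'$ recursively, and return $v+v'$.

For $\|g\|=1$, the vector $v'$ is tame by Lemma 1. For $B<d_m\le2B$, Lemma 5 gives
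$$
|v'_m|\lesssim L^{-1}\max_{|m'-m|\le L}|v'_{m'}|+\text{negligible}.
$$
As $B/L\to\infty$, iteration shows that $v'_m$ is negligible for $d_m>3B/2$. By (a) and (b), $\mathsf Sv'$ is then negligible outside $I_{j+1}$. So $v+v'$ solves the equation to the required accuracy, and $\mathsf S^{-1}$ is tame.

Depth $j$ is visited $O(L\log k)^j\prec L^j$ times, because $j_*=O(1)$. At depth $j_*$ there are $\prec k^{1/3}$ modes, and we store the dense inverse. The total is
$$
\prec\sum_{j<j_*}L^j\,kL^{-2j}+L^{j_*}k^{2/3}\prec k. \qquad ∎
$$

### 3.4. Corners

*Proof of Proposition 1.* Put $\eta_j=L^j\operatorname{Im}z$, $z_j=\operatorname{Re}z+i\eta_j$ and $R_j=(\log k)^2/\eta_j$. Start with $U_0=\Gamma$. Let $Z_j$ consist of the corners and the endpoints of $U_j$. Let $U_{j+1}$ be the part of $U_j$ within arclength $3R_{j+1}$ of $Z_j$. Stop at the first $j_*$ with $kR_{j_*}\le L^{11}$.

Since $j_*=O(1)$, each $U_j$ consists of $O(1)$ arcs, of total length $O(R_j)$ when $j\ge1$. Let $S_j$ be the principal submatrix on $U_j$. By Lemma 3 it has cost $kL^{-j}$. Lemma 4 reduces $S_j(z_j)^{-1}$ to $O(L\log k)$ evaluations of $S_j(z_{j+1})^{-1}g$.

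These evaluations are local. Suppose two matrices obey (2) with $\eta=\eta_{j+1}$, and agree on all indices within $R_{j+1}$ of the support of $g$. The solution for one is negligible beyond distance $R_{j+1}/2$. Truncated there, it solves the other system with negligible residual. Hence the two solutions differ negligibly.

Split $g$ into its part within $2R_{j+1}$ of $Z_j$ and $O(1)$ parts on the remaining arcs. By locality, the first part needs one call to $S_{j+1}(z_{j+1})^{-1}$.

Each remaining arc, enlarged by $R_{j+1}$, lies in the uniformly meshed part of one side. Complete it, using smooth cutoffs, to a Jordan curve whose length $2\pi\Lambda$ is a multiple of $h$. We take $\Lambda\asymp1$ if $j=0$ and $\Lambda\asymp R_j$ otherwise. Magnifying a smooth arc only flattens it, so after division by $\Lambda$ these curves can be chosen in a family as in section 3.3.

Since $\int b_i=1$, the matrix $S$ is unchanged when lengths are divided and wavenumbers multiplied by $\Lambda$. The new wavenumber $k\Lambda$ is at least $L^{10}$, and the new damping $\eta_{j+1}\Lambda$ lies in $[L,L^3]$. By locality and Lemma 6, this part of $g$ is handled at cost $k\Lambda\prec kL^{-j}$.

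Depth $j$ is visited $\prec L^j$ times, so it contributes $\prec k$. The last matrix has size $\prec1$, and its stored inverse is used $\prec k$ times. ∎

## 4. An accelerated level search and the accuracy of solutions

From now on a quantity is called *small* if it is $O(k^C\varepsilon^c)$ with absolute $C,c>0$. By taking $P$ large, all small quantities fall below any prescribed power of $1/k$.

### 4.1. A linear eigenproblem

Choose $E_0\in[(k-2)^2,(k-2)^2+1]$, put $W=4kL$, and fix $q$ with $L^{-2q}\le\varepsilon$. Define the filter
$$
f(E)=\prod_{a=1}^q\Big(1+\frac{(E-E_0)^2}{a^2W^2}\Big)^{-1}=\sum_{0<|a|\le q}\frac{c_a}{E-z_a^2},\qquad z_a^2=E_0+iaW,\quad \operatorname{Im}z_a>0 .
$$
Then $c_{-a}=\bar c_a=O(W)$ and $z_{-a}=-\bar z_a$, so $S(z_{-a})=S(z_a)^*$. For $a>0$ we have $\operatorname{Im}z_a\sim2aL$, and Proposition 1 applies. Also $f(E)=O(\varepsilon)$ when $|E-E_0|\ge kL^2$.

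Consider three Laplacians on $L^2(\mathbb R^2)$:

- the free operator $H_0$;
- the operator $H_\Gamma$ with a Dirichlet condition on $\Gamma$, which is the direct sum of $H_D$ and its exterior counterpart;
- the operator $H_{\mathcal V}$ with form domain $\mathcal V=\mathcal V_I$, where $I$ contains all indices.

Testing against $\mathcal V$ verifies the Krein formula
$$
(H_{\mathcal V}-z_a^2)^{-1}=(H_0-z_a^2)^{-1}-\mathcal G(z_a)S(z_a)^{-1}\mathcal G(z_{-a})^* . \tag{7}
$$
We identify a vector $\varphi$ with the spline $\sum\varphi_ib_i$. This map into $H^{-1/2}(\Gamma)$ is tame, since $\|b_i\|_{H^{-1/2}}^2=O(\log k)$.

**Lemma 7.** *The norm $\|f(H_{\mathcal V})-f(H_\Gamma)\|$ is small. If $\psi$ is a normalized eigenfunction of $H_D$ with eigenvalue $E\le4k^2$, then up to a small error in $H^{-1/2}(\Gamma)$,*
$$
-\sum_ac_aS(z_a)^{-1}\mathcal G(z_{-a})^*\psi=f(E)\,\partial_n\psi . \tag{8}
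$$

*Proof.* For $u$ in the domain of $H_\Gamma$, let $\sigma$ be the sum of its outward normal derivatives from the two sides. The Rellich–Nečas inequality on Lipschitz domains [15] states that
$$
\|\sigma\|_{L^2(\Gamma)}^2\lesssim\|\nabla u\|\,(\|H_\Gamma u\|+\|\nabla u\|). \tag{9}
$$
Let $u=(H_\Gamma-z^2)^{-1}g$ and $e=u-(H_{\mathcal V}-z^2)^{-1}g$. Then $e\in\mathcal V$ and
$$
a_z(e,v)=\int_\Gamma\sigma\bar v\qquad(v\in\mathcal V). \tag{10}
$$

*Low energies.* Let $\mathcal L$ be the spectral subspace of $H_\Gamma$ for $[0,4k^2]$, and let $u\in\mathcal L$ have norm one. All powers $\Delta^iu$ vanish on $\Gamma$, and $\|\nabla\Delta^iu\|\le(2k)^{2i+1}$. Elliptic regularity on half-discs of radius $\ell\asymp\min(\rho,1/k)$ therefore gives $|\partial_s^j\sigma|\lesssim k\ell^{-j-1}$.

Cut $\sigma$ off smoothly between $\rho=2\varepsilon^4$ and $\rho=3\varepsilon^4$. Since $H^{1/2}(\Gamma)\subset L^4(\Gamma)$, this changes it by $O(\varepsilon)\|\sigma\|_{L^2}$ in $H^{-1/2}$. The mesh width is $O(\ell/L)$, so spline quasi-interpolation [9] approximates the result with pointwise error $O(kL^{-\nu}\varepsilon^{-4})=O(k\varepsilon)$. Thus $\sigma$ is a spline up to a small error in $H^{-1/2}$.

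Splines contribute nothing to (10). By (3), $\|e\|_k$ is therefore small for unit $g\in\mathcal L$ and $z=z_a$. The same holds for $z=ik$, where $a_z(e,e)=\|e\|_k^2$.

Now take $g=\psi$, so that $\sigma=\partial_n\psi/(E-z_a^2)$. Put $\varphi=S(z_a)^{-1}\mathcal G(z_{-a})^*\psi$. By (7), $a_{z_a}(e,v)=\int_\Gamma(\sigma+\varphi)\bar v$ for every $v\in H^1(\mathbb R^2)$. Hence $\sigma+\varphi$ is small in $H^{-1/2}$, and summing over $a$ gives (8).

*High energies.* Every arc of length $Ch$, for a suitable constant $C$, carries a nonnegative spline of integral one and height $O(1/h)$. The Poincaré and trace inequalities then give $\|v\|_{L^2(\Gamma)}\lesssim h^{1/2}\|\nabla v\|$ on $\mathcal V$. For $z=ik$ and any unit $g$, (9) gives $\|\sigma\|_{L^2}\lesssim k^{-1/2}$. So (10) yields $\|e\|_k\lesssim(h/k)^{1/2}$.

Put $T_\Gamma=k^2(H_\Gamma+k^2)^{-1}$, and define $T_{\mathcal V}$ in the same way. We have shown that $T_{\mathcal V}-T_\Gamma$ has norm $O(L^{-1/2})$ and is small on $\mathcal L$. Up to a small error, $T_{\mathcal V}$ is therefore the direct sum of $T_\Gamma|_{\mathcal L}$ and a self-adjoint operator of norm at most $1/5+o(1)$.

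The rational function $F(t)=f(k^2/t-k^2)$ is $O(\varepsilon)$ on $[-1/4,1/4]$. Its partial fractions show that it is operator Lipschitz with a tame constant. Hence $F(T_{\mathcal V})-F(T_\Gamma)$ is small. ∎

The kernel of $f(H_0)$ is $(2\pi)^{-2}\int f(|\xi|^2)e^{i\xi\cdot(x-y)}d\xi$. Dropping the region $\big||\xi|-k\big|>L^2$ changes the operator by $O(\varepsilon)$. On the remaining annulus, use Gauss quadrature on radial panels of length $1/L$, and the trapezoidal rule at $\lceil kL\rceil$ angles. The error is $O(\varepsilon)$ for $x,y\in D$.

Let $J:\mathbb C^n\to L^2(D)$ have as columns these plane waves and the columns of all $\mathcal G(z_a)$, restricted to $D$. Then $n\prec k$. Let $A$ be the Hermitian matrix that holds the quadrature weights on the plane-wave diagonal and $-c_aS(z_a)^{-1}$ in block $(a,-a)$. Equation (7) and Lemma 7 give
$$
\|f(H_D)-JAJ^*\|\quad\text{small}. \tag{11}
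$$

**Lemma 8.** *The matrices $A$ and $M=J^*J$ are tame and have cost $k$.*

*Proof.* For $A$ use Lemma 1 and Proposition 1. The columns of $J$ are bounded in $L^2(D)$, so $M$ is tame.

The columns fall into $\prec1$ groups, each solving $(\Delta+E)u=0$ in $D$ with a single energy $E$. The imaginary parts of these energies lie in $W\mathbb Z$. Let $J'$ be obtained by adding $ik^{-N'}$ to every energy. Then $J^*J'$ is within a tame multiple of $k^{-N'}$ of $M$. Its blocks are given by Green's identity,
$$
(\bar E-E')\int_D\bar uv=\int_\Gamma(\bar u\,\partial_nv-v\,\partial_n\bar u)\,ds,\qquad |\bar E-E'|\ge k^{-N'} .
$$
At distance $d$ from the nearest knot or corner, the $j$th tangential derivatives of $u$ and $\partial_nu$ are $O(k^{C'}d^{-j}|\log d|)$, with $C'$ independent of $j$. A graded Gauss rule with $\prec k$ nodes thus evaluates the right side to any fixed power of $1/k$.

It remains to apply the maps from coefficients to the values of $u$ and $\partial_nu$ at these nodes. For plane waves, Lemma 2 with $\lambda=k$ gives cost $k$. For potentials, the proof of Lemma 3 applies to both $G_z$ and $k^{-1}\partial_nG_z$, with the jump term among the stored entries. The adjoint maps have the same cost, because reversing a linear program and conjugating its scalars computes the adjoint. ∎

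### 4.2. Two diagonalizations

Take programs for $A$ and $M$ of accuracy $\varepsilon$, and average each with its adjoint. Add to the first a diagonal matrix with independent entries uniform on $[0,\varepsilon]$. Add $2\varepsilon$ times the identity to the second. The resulting matrices $\tilde A$ and $\tilde M\ge\varepsilon$ are exactly Hermitian, and each is applied exactly in $\prec k$ operations. Put
$$
X=\tilde A\tilde M,\qquad Y=\tilde M^{1/2}\tilde A\tilde M^{1/2}.
$$
The matrix $X$ is similar to $Y$ and is self-adjoint for the inner product $y^*\tilde My'$. The square root is used only in the analysis.

Write $J=UM^{1/2}$ with $U$ an isometry. Since $\|\tilde M^{1/2}-M^{1/2}\|\le(3\varepsilon)^{1/2}$, equation (11) gives
$$
\|f(H_D)-UYU^*\|\quad\text{small}. \tag{12}
$$

By a *diagonalization* we mean a list of pairs $(\lambda_j,y_j)$ with two properties, both up to small errors:

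- the $\lambda_j$ are the eigenvalues of $Y$, with multiplicity, in an interval containing $f(E_0+[k/3,12k])$;
- the $\tilde M^{1/2}y_j$ are orthonormal and satisfy the corresponding eigenvalue equations for $Y$.

**Lemma 9.** *With probability one, a diagonalization is obtained in $\prec k^2$ operations.*

*Proof.* The discriminant of the characteristic polynomial of $X$ is a polynomial in the random diagonal entries $d_1,\dots,d_n$. Its top-degree part is the discriminant for $\operatorname{diag}(d)\tilde M$.

This part is not identically zero. The matrix $\operatorname{diag}(d)\tilde M$ is diagonalizable, and its rank is the number of nonzero $d_i$. Switching on sufficiently small $d_i$ one at a time therefore creates one new, distinct eigenvalue each time. So $X$ almost surely has simple spectrum, and a random starting vector is almost surely cyclic.

The three-term Lanczos recurrence in the $\tilde M$ inner product then runs for $n$ steps without breakdown. In $\prec k^2$ operations it yields $Q$ and a real symmetric tridiagonal $T$ with $XQ=QT$ and $Q^*\tilde MQ=1$.

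We now use the divide-and-conquer algorithm of Gu and Eisenstat with multipole acceleration [16], analysed in [17]. For a tolerance $\epsilon$, it finds a diagonal matrix $T_0$ such that $\|T-VT_0V^{\mathsf T}\|\le\epsilon\|T\|$ for some orthogonal $V$. It also applies $V^{\mathsf T}$ to $n$ given vectors with relative error $\epsilon$. The total work is $n^2\operatorname{polylog}(n/\epsilon)$.

Take $\epsilon=\varepsilon^2$ and apply this to the rows of $Q$, whose norms are at most $\varepsilon^{-1/2}$. Since $\tilde M^{1/2}Q$ is unitary, the entries of $T_0$ and the computed columns of $QV$ form a diagonalization. ∎

*Proof of Theorem 1.* The filter is a decreasing function of $x=|E-E_0|$, and $|f'|\asymp k/W^2$ for $k/4\le x\le13k$. By (12) and Weyl's inequality, a diagonalization determines the distances $|E_j-E_0|$ in $[k/2,11k]$, with multiplicity and with small error. Only their signs are missing.

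*The levels.* Diagonalize first with $E_0=(k-2)^2$. Let $\mathcal C$ be the set of all $E_0\pm x$, where $x$ runs over the computed distances in $[k/3,12k]$. It has at most $2n$ elements. Sort the midpoints of all pairs from $\mathcal C$, and choose $E_0'\in[E_0,E_0+1]$ at distance at least $1/(10n^2)$ from all of them. This takes $O(n^2\log n)$ operations.

Diagonalize again with centre $E_0'$, and keep the computed distances $x'_j\in[k,10k]$. From here on, $f$, $X$, $U$ and the pairs $(\lambda_j,y_j)$ refer to this second run. One of the numbers $E_0'\pm x_j'$ approximates the matching eigenvalue, so it lies within $1/(20n^2)$ of $\mathcal C$. The other cannot, by the choice of $E_0'$. Comparison with $\mathcal C$ therefore selects the correct value $\tilde k_j^2$.

This accounts exactly once for every level in $[k-1,k+2]$. Choose $k_-\in[k-1,k]$ and $k_+\in[k+1,k+2]$ at distance at least $1/(4n)$ from all $\tilde k_j$. The $\tilde k_j$ between them correspond one to one to the levels in $[k_-,k_+]$, with small errors.

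*The eigenfunctions.* Put $\phi_j=U\tilde M^{1/2}y_j$. These functions are orthonormal up to small errors. By (12), $\|(f(H_D)-\lambda_j)\phi_j\|\le r$ for some small $r$.

Remove from $\phi_j$ its components along the eigenvalues $E$ with $|f(E)-\lambda_j|>\sqrt r$. This changes it by at most $\sqrt r$. Every remaining $E$ is at small distance from one of $E_0'\pm x_j'$, and also from $\mathcal C$. Hence $E-\tilde k_j^2$ is small.

The modified functions lie in the spectral subspace for $[k_-^2,k_+^2]$, and their number equals its dimension. Symmetric orthonormalization gives a basis $\tilde\psi_j$ for which $\tilde\psi_j-\phi_j$ and $(H_D-\tilde k_j^2)\tilde\psi_j$ are small.

*The boundary functions.* Let $\tilde u_j$ be the sum of the $2q$ spline blocks of $Xy_j/\lambda_j$. This takes one more product per level, and $\lambda_j\ge1/2$. Up to small errors,
$$
Xy_j=\tilde A\tilde M^{1/2}U^*\phi_j=AJ^*\tilde\psi_j .
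$$
By (8), $\tilde u_j=\lambda_j^{-1}\partial_nf(H_D)\tilde\psi_j=\partial_n\tilde\psi_j$, up to small errors in $H^{-1/2}$.

The total work is $\prec k^2$. Choose $\gamma$ small in terms of $\delta$, and $P$ large in terms of $p$. ∎

### 4.3. Finite precision

The Lanczos recurrence loses orthogonality under rounding. For Theorem 2 we replace Lemma 9 by a block form of Neuhauser's filter diagonalization [18]. The rest of the proof above is unchanged.

*Proof of Theorem 2.* Our programs are built, to bounded depth, from FFTs, matrices with polynomially bounded entries, and the recurrence (5). A rounding error in (5) perturbs the right side of a Toeplitz system with a tame inverse. Intermediate values and error amplification are therefore polynomial in $k$. So $O(\log k)$ bits suffice to apply $\tilde A=A$ and $\tilde M=M+\varepsilon$ with error $k^{-N}$, where $N\gg P$. We may assume $\mu\le n$.

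*Filtering.* Write the eigenvalues of $Y$ as $2\cos\theta$ with $0<\theta<\pi$. In the required range, $\theta=\pi/3+o(1)$ and $|d\theta/dE|\asymp1/(kL^2)$. Choose a step $\vartheta\asymp1/(kL^2)$ with $2\pi/\vartheta$ a power of two. The range is covered by $O(k)$ centres $i\vartheta$, with $i$ an integer.

Put $\chi_i(\theta)=\chi((\theta-i\vartheta)/(4\vartheta))$. By (12) and the hypothesis, its support contains $O(\mu)$ eigenvalues. Its cosine series is $\sum_ta_t\cos(ti\vartheta)\cos(t\theta)$, where the $a_t$ do not depend on $i$. The tail $t>L/\vartheta$ is negligible.

Let $\Omega$ be a complex Gaussian matrix with $O(\mu)$ columns, at least as many as there are eigenvalues in any support. Compute the Chebyshev iterates $T_t(X/2)\Omega$ for $t\le L/\vartheta$. Errors grow only polynomially, since $X/2$ is similar to a Hermitian contraction through a matrix of polynomial condition number. FFTs in $t$ then give all the filtered blocks $Z_i$, which satisfy
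$$
\tilde M^{1/2}Z_i=\chi_i(\arccos(Y/2))\,\tilde M^{1/2}\Omega .
$$
The work so far is $\prec k^2\mu$.

A standard complex Gaussian $r\times r$ matrix has a singular value below $t$ with probability at most $rt^2$ [19]. Take $t=k^{-3}$ and recall that $\tilde M\ge\varepsilon$. With probability at least $1-1/k$, for every $i$, each unit eigenvector of $Y$ with $\chi_i=1$ equals $\tilde M^{1/2}Z_ic$ for some $\|c\|\le k^3\varepsilon^{-1/2}$.

Use the Gram matrix $Z_i^*\tilde MZ_i$ to discard the singular values of $\tilde M^{1/2}Z_i$ below $\varepsilon$. The remaining range contains those eigenvectors up to small errors.

*Extraction.* Compress $(Y-2\cos i\vartheta)^2$ to this range. Every eigenvalue of $Y$ within $6\vartheta$ of $2\cos i\vartheta$ has $\chi_i=1$. Up to small errors, the compression is therefore the direct sum of its exact restriction to these eigenvectors and an operator bounded below by $(6\vartheta)^2$.

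Cut its spectrum in the widest gap between $(3\vartheta)^2$ and $(4\vartheta)^2$. This gap has width $\gtrsim\vartheta^2/n$, so the lower part approximates a spectral subspace of $Y$ with small error. Diagonalize $Y$ on it.

Neighbouring centres are less than $2\vartheta$ apart, so the computed lists overlap. Separate them at a gap of width $\gtrsim\vartheta/n$ between the centres. Vectors from different lists then have small inner products, because their residuals are small and their eigenvalues are separated. The result is a diagonalization.

With backward stable dense routines, each centre takes $O(\mu)$ fast products and $\prec k\mu^2$ other operations. The total is $\prec k^2\mu^2$. ∎

## 5. Relation to the extrapolation and scaling methods

In [3], the second diagonalization estimates the speed of each eigenphase, and the error grows with the distance extrapolated. For the basic method of [6], the proved error at distance $\Delta k$ is $O(\Delta k^2/k+\Delta k^3)$. Higher accuracy then requires narrower windows, at a higher cost per level. In (12), each relevant matrix eigenvalue is a known function of one level, to any polynomial accuracy across the window. The second diagonalization only fixes a sign.

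The saving in work comes from never factorizing a dense matrix of order $k$. Fast matrix multiplication could bring the dense methods down to $k^{\omega+o(1)}$, where $\omega$ is its exponent. Matching Theorem 1 in that way would require $\omega=2$. Methods that store each state on a volume grid need at least of order $k^2$ operations per state.

Several further ideas used here have precedents. Rational filters underlie contour integral eigensolvers [7]. Folding the spectrum about a reference energy is used in [20]. Obtaining quadratic cost from fast products and a randomized Krylov sequence follows Wiedemann [21]. Directional and glancing structure has been exploited for scattering problems in preconditioners [22] and direct solvers [23]. To my knowledge, the recursion of section 3 and the resulting bounds for the billiard spectrum are new.

## 6. Explicit results in the circular billiard

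The circle illustrates the bands of section 3.3; nothing here is needed for the proofs. On the unit circle, the single-layer operator is diagonal with eigenvalues $\frac{i\pi}2J_m(z)H^{(1)}_m(z)$. For $0<m<k$ away from the turning point, the Debye expansion gives
$$
\tfrac{i\pi}2J_m(z)H_m^{(1)}(z)\approx\sigma_m\,(1+e^{2i\xi}),\qquad \xi=\sqrt{z^2-m^2}-m\arccos\frac mz-\frac\pi4 .
$$
The factor $\sigma_m$ is the flat-boundary symbol of Lemma 5. The exponential describes a ray that has crossed the disc.

Put $m=k\cos\alpha$ and $z=k+i\eta$. To first order in $\eta$, the exponential has modulus $e^{-2\eta\sin\alpha}$, where $2\sin\alpha$ is the chord length. It matters only for $\alpha\lesssim1/\eta$, that is, for $k-m\lesssim k/\eta^2$. This is the band $B$, up to the margin $L^2$. At $\eta=k^{1/3}$ it has shrunk to the turning-point region of width $k^{1/3}$, where the recursion stops.

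## 7. Conclusion

All levels and boundary functions of a piecewise smooth billiard in a unit window can be computed to any polynomial accuracy in $O(k^{2+\delta})$ operations. This improves on dense window methods by almost a factor $k$ and nearly matches the size of the output. Summing over windows gives $O(\mathcal N^{3/2+\delta})$ operations, instead of $O(\mathcal N^2)$, for all levels from a fixed threshold up to the $\mathcal N$th.

The results are asymptotic. The constants grow as $\delta$ decreases or $p$ increases, and no implementation or timing is reported. It remains open whether the factor $\mu^2$ can be removed in finite precision. Cusps and three-dimensional cavities are not covered.
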